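\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Yloc}{\mathcal{Y}_{\rm loc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\xs}{x^\star}
\newcommand{\xt}{x_{\rm true}}
\newcommand{\ye}{y_{\rm exact}}
\newcommand{\rK}{\rho_{\rm K}}
\newcommand{\rP}{\rho_{\rm P}}
\newcommand{\post}{\mu_{\rm post}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\DK}{\Delta_{\star,K}}

\begin{document}

\title{Posterior convergence in generalised linear inverse problems
by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Ill-posed problems and their Bayesian solution}

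When a matrix $A$ has a nontrivial null space, even exact knowledge of $Ax$
does not determine $x$. A Bayesian analysis supplies the missing information
through a prior distribution. As the noise level and the scale of the prior
decrease, the posterior distribution is expected to collapse onto the
solution that the prior favours. It does so at two speeds, since the
likelihood controls the directions seen by $A$ and only the prior controls
the others. In applications such as emission tomography \citep{Green},
neither the noise nor the prior is Gaussian, and these speeds cannot be read
off from a closed formula.

\subsection{Convergence of the posterior distribution}

The use of the Prokhorov and Ky Fan metrics in inverse problems was developed
by \citet{EHK} and by \citet{HP07,HP09}, who obtained rates for the posterior
distribution under Gaussian noise and a Gaussian prior. \citet{BG} extended
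this approach to generalised linear inverse problems. The result that
concerns us is the main theorem of \citet[Theorem~3]{Boch}, an explicit bound
on the Ky Fan distance between the posterior distribution and its limit.
(Numbering refers to the arXiv version.) Its proof estimates the numerator
and the denominator of a posterior probability separately, by Gaussian
integrals with different centres and covariances. It then combines a Ky Fan
bound for Gaussian vectors, perturbation bounds for inverses, traces and
determinants, Strassen's theorem and a lifting theorem.

We know of no later proof of that theorem. The closest later work is on the
Laplace approximation \citep{SSW,HK,Spok,KS}. In particular, \citet{Spok} and
\citet{KS} prove concentration inequalities expressed through a trace, using
bounds for Gaussian quadratic forms. Their inequalities are centred at the
posterior mode and rely on a global lower bound for the Hessian, which is not
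assumed here. \citet{Brunel} studies the Gaussian limit of log-concave
posterior distributions.

\subsection{Main results}\label{sec:main}

{\bf Summary.} We give a short proof of Bochkina's theorem that uses only
Taylor's formula, linear algebra and one affine change of variables. No
Gaussian integral is evaluated, the mode is not located, and the normalising
constant is not estimated.

{\bf The theorem.} Let $\tau$ be the noise level, $\nu$ the regularisation
parameter and $\rho$ the Ky Fan distance between the observed and the exact
data. Let $H_\nu/\tau$ be the Hessian of the negative log posterior density,
for exact data, at the limit point $\xs$, and put
$R_\tau=\tau\tr(H_\nu^{-1})$. Bochkina's bound, for small $\tau$, is
\begin{multline}\label{eq:old}
\rK(\post,\delta_{\xs})\le\max\Big\{2\rho,\ \frac{\Delta_0}{1+\Delta_0},\\
\frac{c_1\rho+c_2\nu}{1-\tl}
+[-4R_\tau\log(4R_\tau)]^{1/2}(1+\DK)\Big\}.
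\end{multline}
Here $\Delta_0\to0$ is the posterior odds against a small ball around $\xs$,
the constants $c_1,c_2$ are explicit, and $\tl$ and $\DK$ are nonnegative
corrections of order $o(1)$. With the same constants, we prove
\begin{equation}\label{eq:new}
\rK(\post,\delta_{\xs})\le\max\Big\{\rho,\ \Delta_0,\
c_1\rho+c_2\nu+[-4R_\tau\log(4R_\tau)]^{1/2}\Big\}.
\end{equation}
Thus the factor 2 and both corrections can be dropped. We deduce
\eqref{eq:new} from an inequality that holds at a fixed noise level in every
dimension.

{\bf The tail term.} The middle entries of \eqref{eq:old} and \eqref{eq:new}
differ by the factor $1+\Delta_0\to1$. This costs nothing. The original
theorem specifies $\Delta_0$ by a formula containing a factor $1+o_P(1)$, and
the inequality reached at the end of its proof has an upper bound for
$\Delta_0$ as its middle entry. Both forms follow from \eqref{eq:new}. If the
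middle entry of \eqref{eq:old} is instead read as exact, with no factor
$1+o(1)$, then \eqref{eq:old} is false (Example~\ref{ex:tail}).

{\bf Method.} We construct an affine map of the ball into itself that loses
little volume and sends every point far from $\xs$ to a point of much higher
posterior density. Such points must then carry little mass.

Localisation to a ball and the use of two-sided quadratic bounds are taken
from \citet{Boch}, and the passage from fixed to random data is the simplest
case of the lifting argument of \citet{HP07}. Comparing an integral with its
image under a contraction is a familiar device for log-concave functions: for
convex $\varphi$ on $\R^p$ with $\varphi(0)=0$, the map $u\mapsto u/2$ gives
$\int e^{-\varphi/2}\le2^p\int e^{-\varphi}$; see \citet{FMW} for sharp
results of this type. Our map contracts each direction according to its
variance. It takes the place of the exponential tilting used for Gaussian
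quadratic forms by \citet{LM}.

Sections~\ref{sec:model} and~\ref{sec:dist} recall the model and the
distances. Section~\ref{sec:rates} contains the assumptions and the results,
Section~\ref{sec:grow} treats growing dimension, and Section~\ref{sec:disc}
is a short discussion. The appendix contains the proofs.

\section{Model formulation}\label{sec:model}

\subsection{Generalised linear inverse problems}

The unknown is $x\in\X\subseteq\R^p$, and $A$ is an $n\times p$ matrix of any
rank. The observation $Y\in\Y\subseteq\R^n$ is drawn, at $x=\xt$, from the
density
\[
p(y\mid x)=C_{y,\tau}\exp\{-\tilde f_y(Ax)/\tau\}.
\]
As $\tau\to0$, it converges in probability to $\ye=G(A\xt)$, where the link
function $G$ is absorbed in $\tilde f_y$. The function $\tilde f_{\ye}$ is
minimised over $A\X$ at $A\xt$.

\subsection{Prior and posterior distributions}

The prior density, possibly improper, is proportional to
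$\exp\{-g(x)/\gamma^2\}$. With $\nu=\tau/\gamma^2$, the posterior
distribution $\mu_y$ given $Y=y$ has density proportional to
\[
e^{-h_y(x)/\tau},\qquad h_y(x)=\tilde f_y(Ax)+\nu g(x),\qquad x\in\X.
\]
We write $\post=\mu_Y$. Its limit will be the point mass $\delta_{\xs}$ at
\[
\xs=\arg\min\{g(x):x\in\X,\ Ax=A\xt\}.
\]

\section{Distances}\label{sec:dist}

We use the Euclidean norm for vectors and the spectral norm for matrices.
The closed ball with centre $z$ and radius $r$ is $B(z,r)$, and $\preceq$ is
the order of quadratic forms. The following two distances metrise weak
convergence and convergence in probability, respectively \citep{Dudley}.

\begin{definition}
Let $S^\varepsilon$ denote the open $\varepsilon$-neighbourhood of $S$. For
probability measures on $\X$, the Prokhorov distance is
\[
\rP(\mu_1,\mu_2)=\inf\{\varepsilon>0:
\mu_1(S)\le\mu_2(S^\varepsilon)+\varepsilon\text{ for all Borel }S\}.
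\]
\end{definition}

\begin{definition}
For random elements of a space with metric $d$, the Ky Fan distance is
\[
\rK(\xi_1,\xi_2)=\inf\{\varepsilon>0:
\PP(d(\xi_1,\xi_2)>\varepsilon)<\varepsilon\}.
\]
\end{definition}

For random measures we take $d=\rP$. For the data we put
\[
\rho=\rK(Y,\ye),\qquad\Yloc=\{y\in\Y:\|y-\ye\|\le\rho\}.
\]
Letting $\varepsilon\downarrow\rho$ in
$\PP(\|Y-\ye\|>\varepsilon)<\varepsilon$ gives
\begin{equation}\label{eq:loc}
\PP(Y\notin\Yloc)\le\rho.
\end{equation}

\section{Rates of convergence in the Ky Fan metric}\label{sec:rates}

\subsection{Assumptions on the model}\label{sec:ass}

The assumptions are those of \citet[Section~4.1 and Theorem~3]{Boch}.

{\bf The limit point.} The posterior distribution is proper, and $\xs$ is
unique and interior to $\X$. We have $\nabla\tilde f_{\ye}(A\xs)=0$, and the
matrices
\[
V=\nabla^2\tilde f_{\ye}(A\xs),\qquad H_\nu=A^TVA+\nu\nabla^2g(\xs)
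\]
are positive definite. (The original statement asks for $H_\nu$ to have full
rank. Positivity is implicit there, as the bound involves the square root of
its smallest eigenvalue.)

{\bf Smoothness in $x$.} For a radius $\delta>0$ with
$B(\xs,\delta)\subseteq\X$, and positive definite matrices $C_f$ and $C_g$,
\begin{equation}\label{eq:smooth}
\begin{aligned}
\pm[\nabla^2\tilde f_y(Ax)-\nabla^2\tilde f_y(A\xs)]&\preceq\delta\|A\|C_f,\\
\pm[\nabla^2g(x)-\nabla^2g(\xs)]&\preceq\delta C_g
\end{aligned}
\end{equation}
whenever $x\in B(\xs,\delta)$ and $y\in\Yloc$.

{\bf Convergence in $Y$.} For positive definite matrices $M_{f,1}$ and
$M_{f,2}$, all $y\in\Yloc$ and all $W\in\R^{p\times n}$,
\begin{align}
\|W[\nabla\tilde f_y(A\xs)-\nabla\tilde f_{\ye}(A\xs)]\|
&\le\|WM_{f,1}(y-\ye)\|,\label{eq:grad}\\
\pm[\nabla^2\tilde f_y(A\xs)-\nabla^2\tilde f_{\ye}(A\xs)]
&\preceq M_{f,2}^{1/2}\operatorname{diag}(|(y-\ye)_j|)M_{f,2}^{1/2}.
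\label{eq:hess}
\end{align}

{\bf Assumptions on $\delta$.} This last group is used only in
Theorem~\ref{th:main}. Define
\[
\Delta_0(y)=
\frac{\int_{\X\setminus B(\xs,\delta)}e^{-h_y(x)/\tau}\,dx}
     {\int_{B(\xs,\delta)}e^{-h_y(x)/\tau}\,dx},
\qquad\Delta_0=\sup_{y\in\Yloc}\Delta_0(y).
\]
The supremum makes the right-hand side of \eqref{eq:old} nonrandom. The model
is fixed, $\nu$ and $\delta$ depend on $\tau$, and as $\tau\to0$,
\begin{equation}\label{eq:delta}
\delta\to0,\quad\frac{\delta}{\sqrt\tau}\to\infty,\quad
\frac{\rho+\nu}{\delta}\to0,\quad
\frac{\delta(\rho+\nu)^2}{\tau}\to0,\quad\Delta_0\to0.
\end{equation}
If $A^TA$ is singular, then also $\delta/\gamma\to\infty$. The matrices
$C_f,C_g,M_{f,1},M_{f,2}$ are understood to stay bounded, as they are in the
original proof when it concludes that $\tl\to0$; see also
Section~\ref{sec:grow}.

\subsection{Rates of convergence}

The change of variables is contained in the following lemma. The function
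$\varphi$ need not be convex, and the bound does not depend on the radius of
the ball.

\begin{lemma}\label{lem:key}
Let $Q(u)=(u-m)^TH(u-m)$, where $H$ is a positive definite $p\times p$ matrix
and $\|m\|\le b$. Let $U$ have density proportional to $e^{-\varphi}$ on
$B(0,\delta)$, and suppose that on this ball
\[
\alpha Q-\kappa\le\varphi\le\beta Q+\kappa
\]
for constants $0<\alpha\le\beta$ and $\kappa\ge0$. Then, for every $r>0$,
\[
\PP(\|U\|>b+r)\le2\left(\frac\beta\alpha\right)^{p/2}
\exp\left\{2\kappa-\frac{3\alpha r^2}{4\tr(H^{-1})}\right\}.
\]
\end{lemma}

With $D=\|A\|A^TC_fA+\nu C_g$, the constants in \eqref{eq:old} are
\begin{gather*}
c_1=\|H_\nu^{-1}A^TM_{f,1}\|,\qquad c_2=\|H_\nu^{-1}\nabla g(\xs)\|,\\
\tl=\delta\|H_\nu^{-1}D\|+\rho\|H_\nu^{-1}A^TM_{f,2}A\|.
\end{gather*}
Recall that $R_\tau=\tau\tr(H_\nu^{-1})$, and put
\[
b=c_1\rho+c_2\nu,\qquad E=\delta D+\rho A^TM_{f,2}A,\qquad
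\Lambda=p\tl+\|E\|b^2/\tau.
\]
Here $b$ bounds the bias and $E$ bounds the variation of the Hessian. Applied
to the posterior distribution, Lemma~\ref{lem:key} gives a bound at a fixed
noise level.

\begin{theorem}\label{th:finite}
Let the first three groups of assumptions in Section~\ref{sec:ass} hold. If
$\tl\le1/12$ and $4R_\tau\le e^{-2}$, then
\begin{equation}\label{eq:finite}
\rK(\post,\delta_{\xs})\le\max\Big\{\rho,\ \Delta_0,\
b+\big[4R_\tau\max\{-\log(4R_\tau),\,10\Lambda\}\big]^{1/2}\Big\}.
\end{equation}
\end{theorem}

In the small noise limit $\tl$, $R_\tau$ and $\Lambda$ tend to zero, and we
obtain Bochkina's theorem.

\begin{theorem}\label{th:main}
Under the assumptions of Section~\ref{sec:ass}, there is $\tau_0>0$ such that
\eqref{eq:new} holds for all $\tau\in(0,\tau_0]$. In particular,
\eqref{eq:old} holds for every $\DK\ge0$, including $\DK=0$, with the factor
$1+o(1)$ in its tail term $\Delta_0$ taken to be $(1-\Delta_0)^{-1}$.
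\end{theorem}

The proof also shows that $c_1$ and $c_2$ are bounded, that
$R_\tau=O(\tau/\nu)$, and that $R_\tau=O(\tau)$ if $A^TA$ is invertible.
Suppose that $\rho=O([\tau\log(1/\tau)]^{1/2})$ and that $\Delta_0$ is
negligible. We then recover the rates of \citet{Boch}, namely
$[\tau\log(1/\tau)]^{1/2}$ for well-posed and $[\tau\log(1/\tau)]^{1/3}$ for
ill-posed problems, with $\nu$ of the order of the rate.

\subsection{The tail term}

The quantity $\Delta_0/(1+\Delta_0)$ accounts for the mass outside
$B(\xs,\delta)$ and leaves no room for the small tail inside it. For this
reason the factor $1+o(1)$ cannot be omitted.

\begin{example}\label{ex:tail}
Let $\X=\R\times(-1,1)$, $A=(1,0)$, $Y\sim N(x_1,\tau)$, $\xt=0$ and
\[
g(x)=x_2^2(1-x_2)^{4/3},\qquad\gamma=\tau^{1/4},\qquad\delta=\gamma^{1/4}.
\]
The assumptions of Section~\ref{sec:ass} hold. For any $\DK=o(1)$ and all
small $\tau$, the largest entry in \eqref{eq:old} is the middle one, and yet
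$\rK(\post,\delta_{\xs})>\Delta_0/(1+\Delta_0)$.
\end{example}

\section{Inverse problems with growing dimension}\label{sec:grow}

The thresholds in Theorem~\ref{th:finite} are absolute constants, so $n$, $p$,
$A$ and the prior may all vary with $\tau$. Within these thresholds,
\eqref{eq:new} holds as soon as $10\Lambda\le-\log(4R_\tau)$. For comparison,
the correction in \citet{Boch} has the form
\[
\DK=\frac1{\Phi}\exp\left\{\frac{\delta\|D\|b^2}{\tau(1-\tl)^2}\right\}
\left(\frac{1+\tl}{1-\tl}\right)^{p/2}-1+\Delta_0^\star+\tl,
\]
where $\Phi$ is a probability and $\Delta_0^\star\ge0$. Since
$(1+\tl)/(1-\tl)\ge e^{2\tl}$,
\begin{equation}\label{eq:compare}
\DK\ge p\tl+\delta\|D\|b^2/\tau.
\end{equation}
That correction is therefore negligible only if $p\tl\to0$, whereas
Theorem~\ref{th:finite} lets $p\tl$ grow logarithmically at no cost.

Suppose that $\rho\|A^TM_{f,2}A\|\le\delta\|D\|$, which is a quantitative
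form of $\rho\ll\delta$, and that $4R_\tau\le e^{-5}$. Then $\Lambda\le2\DK$
by \eqref{eq:compare}, so
\[
\frac{10\Lambda}{-\log(4R_\tau)}\le4\DK\le(1+\DK)^2.
\]
Hence the third entry of \eqref{eq:finite} is at most that of \eqref{eq:old},
uniformly in the dimension.

Inequality \eqref{eq:compare} also covers a fixed model in which $C_f$ and
$C_g$ are unbounded as $\delta\to0$. The proof of Theorem~\ref{th:main} uses
their boundedness only to obtain $\tl\to0$ and $\delta\|D\|b^2/\tau\to0$, and
both hold whenever the original correction tends to zero.

\section{Discussion}\label{sec:disc}

Two choices make the argument short. First, the upper and lower bounds on the
log density are multiples of one quadratic form, up to additive constants,
and its matrix is the nonrandom $H_\nu$. No perturbed Hessian has to be
inverted. Second, the tail integral is compared directly with the posterior
integral over the ball, so the latter never has to be computed. The trace
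enters only through the inequality $\prod(1-a_i)\ge1-\sum a_i$ for the
Jacobian, and the same map handles the bias and the spread.

As in the original theorem, the assumptions on the derivatives are local, and
$\Delta_0$ must be bounded separately in each model. We have not considered
the separate results of \citet{Boch} for $\xs$ on the boundary of $\X$.

\appendix

\section{Appendix: proofs}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $K=B(0,\delta)$. If $b+r\ge\delta$ the probability is zero, so assume
$b+r<\delta$. Then $m\in K$. Put
\[
\theta=\frac{r}{2(b+r)}\le\frac12,\qquad s=\frac{\theta}{\tr(H^{-1})},\qquad
L=I-sH^{-1},\qquad q=\sqrt{\alpha/\beta}.
\]
The eigenvalues of $sH^{-1}$ are positive and sum to $\theta$. Hence
$\|L\|\le1$ and $\det L\ge1-\theta\ge1/2$. Since $K$ is convex, the affine map
\[
\Psi(u)=qLu+(1-q)m
\]
sends $K$ into $K$, and its Jacobian is at least $q^p/2$.

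Let $u\in K$ with $\|u\|>b+r$. Then $u^Tm\le b\|u\|\le(1-2\theta)\|u\|^2$ and
$s\,u^TH^{-1}u\le\theta\|u\|^2$, so
\[
Q(u)-Q(Lu)=2s\,u^T(u-m)-s^2u^TH^{-1}u
\ge3s\theta\|u\|^2\ge\frac{3r^2}{4\tr(H^{-1})}.
\]
As $\Psi(u)-m=q(Lu-m)$, we have $\beta Q(\Psi(u))=\alpha Q(Lu)$, and therefore
\[
\varphi(u)-\varphi(\Psi(u))\ge\alpha[Q(u)-Q(Lu)]-2\kappa
\ge\frac{3\alpha r^2}{4\tr(H^{-1})}-2\kappa=:\Gamma.
\]
Changing variables,
\[
\int_{K\setminus B(0,b+r)}e^{-\varphi(u)}\,du
\le e^{-\Gamma}\int_Ke^{-\varphi(\Psi(u))}\,du
\le2q^{-p}e^{-\Gamma}\int_Ke^{-\varphi(v)}\,dv.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
{\bf 1. Quadratic bounds.} Fix $y\in\Yloc$ and put
\[
m=-H_\nu^{-1}\nabla h_y(\xs),\qquad Q(u)=(u-m)^TH_\nu(u-m)/\tau.
\]
Since $\nabla\tilde f_{\ye}(A\xs)=0$, assumption \eqref{eq:grad} with
$W=H_\nu^{-1}A^T$ gives $\|m\|\le b$. The right-hand side of \eqref{eq:hess}
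is at most $\rho M_{f,2}$. Together with \eqref{eq:smooth}, this gives
\[
\pm[\nabla^2h_y(x)-H_\nu]\preceq E\preceq\tl H_\nu,\qquad x\in B(\xs,\delta).
\]
The second inequality holds because $H_\nu^{-1/2}EH_\nu^{-1/2}$ has the same
eigenvalues as $H_\nu^{-1}E$, whose norm is at most $\tl$.

Let $\varphi(u)=[h_y(\xs+u)-h_y(\xs)]/\tau+Q(0)/2$. The functions $\varphi$
and $Q/2$ have the same value and gradient at $0$. By Taylor's formula, for
$\|u\|\le\delta$,
\[
\Big|\varphi(u)-\frac{Q(u)}2\Big|\le\frac{u^TEu}{2\tau}
\le\frac{(u-m)^TE(u-m)+m^TEm}{\tau}\le\tl Q(u)+\kappa,
\]
where $\kappa=\|E\|b^2/\tau$.

{\bf 2. The tail inside the ball.} Put
\[
\ell=\max\{-\log(4R_\tau),\,10\Lambda\}\ge2,\qquad r^2=4R_\tau\ell.
\]
Let $\xs+U$ have the distribution $\mu_y$ conditioned on $B(\xs,\delta)$.
Apply Lemma~\ref{lem:key} with $H=H_\nu/\tau$, $\alpha=1/2-\tl\ge5/12$ and
$\beta=1/2+\tl$. We have
\[
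\frac p2\log\frac\beta\alpha+2\kappa\le\frac{p\tl}{\alpha}+2\kappa
\le\frac{5\Lambda}2\le\frac\ell4,
\qquad\frac{3\alpha r^2}{4R_\tau}=3\alpha\ell\ge\frac{5\ell}4.
\]
Hence $\PP(\|U\|>b+r)\le2e^{-\ell}\le8R_\tau\le r^2$.

{\bf 3. The Ky Fan distance.} Let $\varepsilon=\max\{\rho,\Delta_0,b+r\}$. As
$\rK\le1$, we may assume $\varepsilon<1$. The function
$z\mapsto(z+\varepsilon^2)/(1+z)$ is then increasing on $[0,\infty)$, so
\[
\mu_y(\|x-\xs\|>\varepsilon)
\le\frac{\Delta_0(y)+\varepsilon^2}{1+\Delta_0(y)}
\le\frac{\varepsilon+\varepsilon^2}{1+\varepsilon}=\varepsilon.
\]
If $\varepsilon'>\varepsilon$ and $\xs\notin S^{\varepsilon'}$, then $S$ lies
outside $B(\xs,\varepsilon)$, and so $\mu_y(S)\le\varepsilon$. Thus
$\rP(\mu_y,\delta_{\xs})\le\varepsilon$ for every $y\in\Yloc$. By
\eqref{eq:loc},
$\PP(\rP(\post,\delta_{\xs})>\varepsilon)\le\rho\le\varepsilon$, which gives
$\rK(\post,\delta_{\xs})\le\varepsilon$.
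\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\nu_0>0$ for which $H_{\nu_0}$ is positive definite. By
\eqref{eq:delta}, $\nu\le\nu_0$ for small $\tau$, and then
\[
H_\nu=\frac\nu{\nu_0}H_{\nu_0}+\Big(1-\frac\nu{\nu_0}\Big)A^TVA
\succeq\frac\nu{\nu_0}H_{\nu_0}.
\]
Hence $\nu H_\nu^{-1}$ is bounded, and so is
$H_\nu^{-1}A^TVA=I-\nu H_\nu^{-1}\nabla^2g(\xs)$. As $V$ is positive definite,
the fixed matrices $A^TVA$ and $A^T$ have the same range, so $H_\nu^{-1}A^T$
is bounded too. This range contains $\nabla g(\xs)$, because $\xs$ is an
interior minimiser of $g$ along $\xs+\ker A$. It follows that $c_1,c_2=O(1)$
and that $\tl$ and $\|E\|$ are $O(\delta+\rho)=O(\delta)$. By
\eqref{eq:delta},
\[
\tl\to0,\qquad\Lambda=O\big(\delta+\delta(\rho+\nu)^2/\tau\big)\to0.
\]
If $A^TA$ is invertible, then $H_\nu$ tends to the invertible matrix $A^TVA$
and $R_\tau=O(\tau)$. Otherwise $R_\tau=O(\tau/\nu)=O(\gamma^2)=o(\delta^2)$.
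In both cases $R_\tau\to0$.

For small $\tau$, Theorem~\ref{th:finite} therefore applies with
$10\Lambda\le-\log(4R_\tau)$, and \eqref{eq:finite} becomes \eqref{eq:new}.
The first and third entries of \eqref{eq:new} are at most those of
\eqref{eq:old}. Its middle entry equals $\Delta_0'/(1+\Delta_0')$, where
$\Delta_0'=\Delta_0/(1-\Delta_0)=\Delta_0(1+o(1))$.
\end{proof}

\subsection{Verification of Example~\ref{ex:tail}}

This example is not used in the proofs above. Here $\xs=0$, $\tau=\gamma^4$,
$\nu=\gamma^2$, $H_\nu=\operatorname{diag}(1,2\nu)$ and
$\rho=O(\gamma^2\sqrt{\log(1/\gamma)})$. All the assumptions except
$\Delta_0\to0$ are immediate, and the first and third entries of
\eqref{eq:old} are $O(\gamma\sqrt{\log(1/\gamma)})$.

The posterior distribution is $N(y,\tau)\otimes\pi$, where $\pi$ has density
proportional to $\exp\{-t^2(1-t)^{4/3}/\gamma^2\}$ on $(-1,1)$. The integral
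of this function is of order $\gamma$ near $0$ and of order $\gamma^{3/2}$
near $1$. Since $\delta/\gamma=\gamma^{-3/4}$, it follows that
$\pi(|t|>c\delta)\asymp\gamma^{1/2}$ for each fixed $c>0$. Put
$a=\pi(|t|>\delta/4)$. For small $\tau$ we have $a<\delta/4$, $\rho<\delta/4$
and $\pi(\delta/4<|t|\le\delta/2)\ge e^{-\delta^2/\gamma^2}$.

If $y\in\Yloc$ and $\|x\|>\delta$, then $|x_2|>\delta/2$ or
$|x_1-y|>\delta/4$. Therefore, for small $\tau$,
\[
\pi(|t|>\delta)\le\frac{\Delta_0}{1+\Delta_0}
\le a-e^{-\delta^2/\gamma^2}+2e^{-\delta^2/(32\gamma^4)}<a.
\]
So $\Delta_0\asymp\gamma^{1/2}\to0$, and the middle entry of \eqref{eq:old} is
the largest. On the other hand, the set $\{|x_2|>\delta/4\}$ has posterior
probability $a$ for every $y$, and its distance from $\xs$ exceeds $a$. Hence
$\rP(\mu_y,\delta_{\xs})\ge a$ for every $y$, and
$\rK(\post,\delta_{\xs})\ge a>\Delta_0/(1+\Delta_0)$. \qed

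\end{document}
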